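\documentclass[reqno]{amsart}
\usepackage{natbib,amssymb,mathrsfs,hyperref}
\renewcommand{\cite}{\citet}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\bb}[1]{\boldsymbol{#1}}
\newcommand{\one}{\boldsymbol{1}}
\newcommand{\para}{(\boldsymbol{\sigma},\boldsymbol{\lambda})}

\begin{document}

\title[Gibbs measure of the scale-inhomogeneous GFF]{A short proof of the
cascade structure of the Gibbs measure for the 2D Gaussian free field with
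scale-dependent variance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\cite{O17} found the limiting free energy and two-overlap distribution of the
scale-inhomogeneous Gaussian free field, proved the extended Ghirlanda-Guerra
identities, and concluded that the limiting Gibbs measure is a Ruelle
probability cascade. We give a short proof of all these results. Firstly, we
bound the Hamiltonian pointwise by a reweighted field plus a sum of maxima.
This yields one inequality which bounds the free energy from above, removes the
boundary, and makes the energy at each scale concentrate. Secondly, we obtain
the matching lower bound by comparison with independent Random Energy Models.
One Gaussian integration by parts then gives the overlaps. No result on high
points, no perturbed free energy and no general ultrametricity theorem is
needed, and the critical inverse temperatures are included.
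\end{abstract}

\maketitle

\section{The model}\label{sec:model}

For a finite box $B\subseteq\Z^2$, let $\partial B$ be the set of points of $B$
with a neighbor outside $B$, and put $B^o\circeq B\backslash\partial B$. Write
$\mathscr{E}_v$ for the expectation of a simple random walk $(W_k)_{k\geq0}$
started at $v$, and $\tau_B\circeq\min\{k\geq0:W_k\in\partial B\}$. The Green
function of $B$ is
\[
  G_B(v,w)\circeq\frac{\pi}{2}\,\mathscr{E}_v\Big[\sum_{0\leq k<\tau_B}
  \one_{\{W_k=w\}}\Big],\qquad v\in B,\ w\in\Z^2 .
\]
It is symmetric on $B\times B$ and vanishes when $w\notin B^o$. The
\emph{Gaussian free field} (GFF) on $V_N\circeq\{0,1,\dots,N\}^2$ is the
centered Gaussian field $\phi$ with covariance $G_{V_N}$. For $v\in V_N$ and
$t\in(0,1]$, set
\[
  [v]_t\circeq\Big(v+\big[-\tfrac12N^{1-t},\tfrac12N^{1-t}\big]^2\Big)\cap V_N,
  \qquad
  \phi_v(t)\circeq\E\big[\phi_v \,\big|\, \phi_w,\ w\notin[v]_t^o\big],
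\]
and let $\phi_v(0)\circeq0$. Note that $\phi_v(1)=\phi_v$.

\begin{definition}[\cite{AO16}]
Fix $\sigma_1,\dots,\sigma_M>0$ and
$0=\lambda_0<\lambda_1<\dots<\lambda_M=1$. The \emph{scale-inhomogeneous GFF},
or $\para$-GFF, is
\[
  \psi_v\circeq\sum_{i=1}^M\sigma_i
  \big(\phi_v(\lambda_i)-\phi_v(\lambda_{i-1})\big),\qquad v\in V_N .
\]
Its partition function and Gibbs measure at inverse temperature $\beta>0$ are
\[
  Z_N\circeq\sum_{v\in V_N}e^{\beta\psi_v},\qquad
  \mathcal{G}_{\beta,N}(\{v\})\circeq e^{\beta\psi_v}/Z_N .
\]
\end{definition}

\section{Motivation for a new proof}\label{sec:motivation}

The $\para$-GFF has no exact tree structure, and its variance decays near the
boundary. Nevertheless, \cite{O17} showed that its Gibbs measure has the same
limit as that of the Generalized Random Energy Model (GREM); for the latter,
see \cite{D85}, \cite{CCP87} and \cite{BK04a}. His proof has four stages :
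\begin{itemize}
\item The free energy is deduced from the theorems of \cite{AO16} on the
  maximum and on the number of high points.
\item The boundary is removed by rerunning the upper bounds in those theorems
  under modified constraints.
\item The field is perturbed between two scales, following \cite{BK04b} and
  \cite{AZ14,AZ15}, and the perturbed free energy is differentiated. This
  calls for a case analysis of how a concave hull moves.
\item Concentration of the energy is derived from convexity and
  differentiability, and ultrametricity from a theorem of \cite{P10}.
\end{itemize}
The perturbative scheme is still in use. For instance, \cite{O26} combines it
with a comparison to Gaussian forests to treat a random model of the Riemann
zeta function, critical temperature included. For homogeneous log-correlated
fields, \cite{GN23} obtain finer information by a different route, through
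sharp estimates on level sets.

Our starting point is that the upper bound on the free energy can be proved
with an arbitrary observable inserted (Proposition \ref{prop:key}). Once that
bound is known to be sharp, it controls the Gibbs average of the observable by
an explicit Gaussian integral. The boundary and the concentration of the energy
then take a few lines each, and nothing has to be differentiated with respect
to the parameters of the model.

\begin{remark}
We have not found Proposition \ref{prop:key}, or this use of it, in the
literature, but its ingredients have precedents. With one scale, its first step
is the familiar bound of a low-temperature partition function by the critical
one and the maximum. Its second step is the usual entropy inequality, relative
to a tilted measure of the kind used in spine arguments, see e.g. \cite{L97}.
The functional in \eqref{eq:functional} is the one that \cite{GS07} obtain for
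the GREM by interpolation. The same authors bound the GREM from below by Random
Energy Models (REMs), and Gaussian comparison with independent subsystems
appears in \cite{CDGG03}. Grids of representatives, as in Lemma \ref{lem:max},
are used in \cite{AO16}. For covariance estimates and Gaussian comparisons for
the $\para$-GFF, see also \cite{F19}. Passing from concentration to the
identities by integration by parts is the idea of \cite{GG98}.
\end{remark}

\section{Structure of the paper}\label{sec:structure}

\noindent{\bf Sections \ref{sec:notations} and \ref{sec:previous} :}
Notation, and the classical facts that we quote.

\smallskip\noindent{\bf Section \ref{sec:results} :} The main results.
\begin{itemize}
\item Theorem \ref{thm:free} : The limiting free energy. It follows from
  Proposition \ref{prop:key} (upper bound) and Proposition \ref{prop:lower}
  (lower bound).
\item Theorems \ref{thm:overlap} and \ref{thm:GG} : The two-overlap
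  distribution and the Ghirlanda-Guerra identities. Both follow from
  Proposition \ref{prop:typical} (concentration) and one integration by parts.
\end{itemize}

\noindent{\bf Section \ref{sec:consequences} :} Exact identities,
ultrametricity and the cascade in the limit.

\smallskip\noindent{\bf Section \ref{sec:proofs} :} Proofs of the main results.

\smallskip\noindent{\bf Appendix \ref{app:cov} :} The covariance formula
\eqref{eq:cov}. It is the only property of the GFF that we use.

\smallskip\noindent{\bf Appendix \ref{app:tech} :} Three elementary lemmas,
needed for Theorem \ref{thm:free}.

\section{Some notations}\label{sec:notations}

Throughout, $N\geq2$, $T\circeq\log N$, and $|\cdot|$ is the supremum norm on
$\Z^2$. Step functions are defined on $(0,1]$, are left-continuous, and have
finitely many steps. An integral without bounds is over $(0,1]$. We write
$\J_u(s,t)\circeq\int_s^tu$ and $\J_u(t)\circeq\J_u(0,t)$.

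Let $\sigma$ be the step function equal to $\sigma_i$ on
$(\lambda_{i-1},\lambda_i]$. Let $\bar\sigma$ be the positive non-increasing
step function such that $\J_{\bar\sigma^2}$ is the least concave majorant of
$\J_{\sigma^2}$. It takes values $\bar\sigma_1>\dots>\bar\sigma_m$ on the
intervals $(\lambda^{j-1},\lambda^j]$, where $0=\lambda^0<\dots<\lambda^m=1$.
We only need that, for all $j$ and $t$,
\begin{equation}\label{eq:hull}
  \J_{\sigma^2}(\lambda^{j-1},\lambda^j)
  =\J_{\bar\sigma^2}(\lambda^{j-1},\lambda^j)
  \qquad\text{and}\qquad
  \J_{\sigma^2}(t,1)\geq\J_{\bar\sigma^2}(t,1).
\end{equation}
Put $\bar\J\circeq\J_{\sigma^2}/\J_{\sigma^2}(1)$ and
$x^j\circeq\bar\J(\lambda^j)$.

For a step function $u=\sum_i c_i\one_{(0,t_i]}$, define
\[
  X_v(u)\circeq\sum_ic_i\,\phi_v(t_i).
\]
This is linear in $u$, and $\psi_v=X_v(\sigma)$. Let $d(v)\geq1$ be the
distance from $v$ to $\Z^2\backslash V_N$. Define the \emph{boundary scale}
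$\delta(v)\in[0,1]$ and the \emph{branching scale} $b(v,w)\in[0,1]$ by
\[
  N^{1-\delta(v)}\circeq d(v),\qquad N^{1-b(v,w)}\circeq|v-w|\vee1 .
\]
Lemma \ref{lem:cov} shows that, uniformly in $v,w\in V_N$ and with $b=b(v,w)$,
\begin{equation}\label{eq:cov}
  \E[X_v(u)X_w(u')]=T\int_{\delta(v)\wedge b}^{b}uu'+O(1).
\end{equation}
Constants $C$ and those in $O(\cdot)$ may depend on $\beta$, on $\para$ and on
fixed auxiliary data such as $u,u'$, but never on $N$ or on points of $V_N$.

Finally, $v^1,v^2,\dots$ are independent samples from $\mathcal{G}_{\beta,N}$,
and $\langle\cdot\rangle$ is the average over them for a given field. We write
$v$ for $v^1$ when there is only one sample.

\section{Previous results}\label{sec:previous}

We use no earlier result about the $\para$-GFF. Apart from the basic properties
of cascades quoted in Section \ref{sec:consequences}, we rely on the following
textbook facts.

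\smallskip\noindent{\bf Random walk.} By the Markov property of the GFF,
\begin{equation}\label{eq:markov}
  \phi_v(t)=\mathscr{E}_v\big[\phi_{W_{\tau_B}}\big],\qquad B=[v]_t .
\end{equation}
The potential kernel $a$ of $\Z^2$, multiplied by $\pi/2$, satisfies
$a(z)=\log(|z|\vee1)+O(1)$. By optional stopping, for every finite box $B$,
\begin{equation}\label{eq:potential}
  G_B(y,z)=\mathscr{E}_y\big[a(W_{\tau_B}-z)\big]-a(y-z),
  \qquad y\in B,\ z\in\Z^2 ;
\end{equation}
see Section 1.6 in \cite{L91}.

\smallskip\noindent{\bf Gaussian vectors.} Let $(X_i,Y_i)_{i\in I}$ be a finite
centered Gaussian family with $\E Y_i^2\leq V$ for all $i$. Then
$\E\max_iY_i\leq\sqrt{2V\log|I|}$ and, for $y>0$,
\begin{equation}\label{eq:conc}
  \PP\Big(\Big|\log\sum_ie^{Y_i}-\E\log\sum_ie^{Y_i}\Big|>y\Big)
  \leq2e^{-y^2/(4V)} .
\end{equation}
Let $\langle\cdot\rangle$ average over independent indices $i^1,i^2,\dots$ drawn
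with weights proportional to $e^{Y_i}$, and let $c(i,j)\circeq\E[X_iY_j]$. For a
deterministic function $h$ of $i^1,\dots,i^n$ and $k\leq n$, Gaussian
integration by parts gives
\begin{equation}\label{eq:ibp}
  \E\langle h\,X_{i^k}\rangle
  =\E\Big\langle h\Big(\sum_{l=1}^nc(i^k,i^l)-n\,c(i^k,i^{n+1})\Big)\Big\rangle .
\end{equation}
See Section 1.2 in \cite{P13} for \eqref{eq:conc} and \eqref{eq:ibp}.

\section{Main results}\label{sec:results}

The limiting free energy is built from that of the REM. Define
\[
  \Phi(y)\circeq\max_{0\leq\theta\leq2}\Big(2+y\theta-\frac{\theta^2}{2}\Big)
  =\begin{cases}2+y^2/2,&0\leq y\leq2,\\ 2y,&y\geq2,\end{cases}
  \qquad
  f^\psi(\beta)\circeq\frac12\int\Phi(\beta\bar\sigma).
\]
Thus $f^\psi(\beta)=\sum_j(\lambda^j-\lambda^{j-1})
f^{\mathrm{REM}(\bar\sigma_j)}(\beta)$, where
$f^{\mathrm{REM}(\bar\sigma_j)}(\beta)\circeq\Phi(\beta\bar\sigma_j)/2$. It can
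also be written with the entropy $\mathcal{E}$ of \cite{AO16}. Let
$\gamma^0\circeq0$,
$\gamma^l\circeq\int\sigma^2(s)/\bar\sigma(s\wedge\lambda^l)\,ds$,
$\gamma^\star\circeq\gamma^m$, $\mathcal{E}(0)\circeq1$ and
\[
  \mathcal{E}(\gamma)\circeq1-\lambda^{l-1}
  -\frac{\big(\gamma-\J_{\sigma^2/\bar\sigma}(\lambda^{l-1})\big)^2}
        {\J_{\sigma^2}(\lambda^{l-1},1)},
  \qquad\gamma\in(\gamma^{l-1},\gamma^l].
\]

\begin{theorem}[Free energy]\label{thm:free}
Let $\beta>0$, and let $A_N$ be deterministic sets with
$V_N\cap[N/4,3N/4]^2\subseteq A_N\subseteq V_N$ for $N$ large. Then
\[
  \lim_{N\to\infty}\frac{1}{\log N^2}\log\sum_{v\in A_N}e^{\beta\psi_v}
  =f^\psi(\beta)
  =\max_{\gamma\in[0,\gamma^\star]}\big(\beta\gamma+\mathcal{E}(\gamma)\big),
\]
in probability and in $L^p$ for every $1\leq p<\infty$.
\end{theorem}

\begin{remark}
The choices $A_N=V_N$ and $A_N=\{v:d(v)\geq N^{1-\rho}\}$, $\rho\in(0,1]$, give
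Theorems 6.1 and 6.2 in \cite{O17}.
\end{remark}

The \emph{overlap} of $v,w\in V_N$ is
\[
  q^N(v,w)\circeq\frac{\E[\psi_v\psi_w]}{\J_{\sigma^2}(1)\log N+C_0}\in[-1,1],
\]
where $C_0$ is any constant for which the denominator bounds all the variances
of $\psi$. Such a constant exists by \eqref{eq:cov}. Write
$q_{l,l'}\circeq q^N(v^l,v^{l'})$. Let
$r\circeq\#\{j:\beta\bar\sigma_j>2\}$ be the number of frozen levels, which is
$l_\beta-1$ in the notation of \cite{O17}, and set
\[
  \zeta_{-1}\circeq0,\qquad
  \zeta_j\circeq\frac{2}{\beta\bar\sigma_{j+1}}\quad(0\leq j<r),\qquad
  \zeta_r\circeq1 .
\]

\begin{theorem}[Two-overlap distribution]\label{thm:overlap}
For every $\beta>0$, the law of $q_{1,2}$ under $\E\langle\cdot\rangle$
converges weakly to the probability measure $\mu$ that gives mass
$\zeta_j-\zeta_{j-1}$ to $x^j$, for $0\leq j\leq r$. Equivalently, for
$x\notin\{x^0,\dots,x^r\}$,
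\[
  \lim_{N\to\infty}\E\langle\one_{\{q_{1,2}\leq x\}}\rangle=
  \begin{cases}
    0,&x<0,\\
    2/(\beta\bar\sigma_j),&x^{j-1}<x<x^j,\ 1\leq j\leq r,\\
    1,&x>x^r .
  \end{cases}
\]
\end{theorem}

\begin{remark}
This is Theorem 6.3 in \cite{O17}. The limit is displayed there for all $x$,
but the proof establishes weak convergence, and the statement must be read in
that sense. Indeed, if $M=1$, then $q^N>0$ on $V_N^o\times V_N^o$. Hence
$\E\langle\one_{\{q_{1,2}\leq0\}}\rangle\leq2\,\E\langle\delta(v)\rangle\to0$ by
Proposition \ref{prop:typical}, although $\mu(\{0\})>0$.
\end{remark}

\begin{theorem}[Approximate extended Ghirlanda-Guerra identities]\label{thm:GG}
Let $\beta>0$ and $1\leq k\leq n$, and let $\kappa:[-1,1]\to\R$ be continuous.
Uniformly over functions $h:V_N^n\to[-1,1]$ of $v^1,\dots,v^n$,
\[
  \E\langle h\,\kappa(q_{k,n+1})\rangle
  -\frac1n\,\E\langle h\rangle\,\E\langle\kappa(q_{1,2})\rangle
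  -\frac1n\sum_{l\leq n,\ l\neq k}\E\langle h\,\kappa(q_{k,l})\rangle
  \ \xrightarrow[N\to\infty]{}\ 0 .
\]
\end{theorem}

\begin{remark}
Theorem 6.4 in \cite{O17} is the case $\kappa(q)=\int_S\one_{\{x<q\}}dx$, for
certain intervals $S$. In that article, all the statements on overlaps exclude
the critical values $\beta=2/\bar\sigma_j$. These values play no special role
below.
\end{remark}

\section{Consequences of Theorems \ref{thm:overlap} and \ref{thm:GG}}
\label{sec:consequences}

By compactness, the array $(q_{l,l'})_{l,l'\in\N}$ has subsequential limits in
law under $\E\langle\cdot\rangle$. Let $R$ be one of them, with probability $P$
and expectation $E$, and put $R^n\circeq(R_{l,l'})_{l,l'\leq n}$. We use the
following estimate, proved at the start of Section \ref{sec:proof.GG}: for all
$l,l'$,
\begin{equation}\label{eq:q.b}
  \E\big\langle\big|q_{l,l'}-\bar\J(b(v^l,v^{l'}))\big|\big\rangle
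  \longrightarrow0 .
\end{equation}
In particular, $R_{l,l}=1$. By Theorem \ref{thm:overlap}, the other entries have
law $\mu$.

\begin{corollary}[Exact identities and ultrametricity]\label{cor:exact}
Let $\beta>0$. For $1\leq k\leq n$ and all bounded measurable $h$ and $\kappa$,
\begin{equation}\label{eq:GG.limit}
  n\,E[h(R^n)\kappa(R_{k,n+1})]
  =E[h(R^n)]\,E[\kappa(R_{1,2})]
  +\sum_{l\leq n,\ l\neq k}E[h(R^n)\kappa(R_{k,l})].
\end{equation}
Moreover, $R_{l,l'}\geq R_{l,l''}\wedge R_{l',l''}$ almost surely, for all
$l,l',l''$.
\end{corollary}

\begin{proof}
The entries of $R$ take finitely many values, so we may assume that $h$ and
$\kappa$ are continuous. Then \eqref{eq:GG.limit} is the limit of Theorem
\ref{thm:GG}. The triangle inequality in $\Z^2$ gives
$b(v,w)\geq b(v,z)\wedge b(w,z)-(\log2)/T$ for all $v,w,z$. Since $\bar\J$ is
increasing and Lipschitz, ultrametricity follows from \eqref{eq:q.b}.
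\end{proof}

We recall the cascades of \cite{R87}. To each $\alpha\in\N^p$, $0\leq p<r$,
attach an independent Poisson process $(z_{\alpha i})_{i\in\N}$ on $(0,\infty)$
with intensity $\zeta_pz^{-1-\zeta_p}dz$, listed in decreasing order. For a leaf
$\alpha\in\N^r$, let $\alpha|p$ denote its first $p$ coordinates. Given
orthonormal vectors $e_{\alpha|p}$ in a Hilbert space, the \emph{Ruelle
probability cascade} (RPC) with parameters $(\zeta_j)$ and $(x^j)$ is the random
probability measure which gives to the vector
$\sum_{p=1}^r(x^p-x^{p-1})^{1/2}e_{\alpha|p}$ a mass proportional to
$\prod_{p=1}^rz_{\alpha|p}$. For $r=0$, it is the point mass at the origin. The
scalar products of independent samples from the RPC are ultrametric by
construction. They have marginal law $\mu$ and satisfy \eqref{eq:GG.limit}; see
Section 2.3 in \cite{P13}.

A \emph{limiting Gibbs measure} is a random probability measure on a Hilbert
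space whose samples have scalar products distributed as $(R_{l,l'})_{l\neq l'}$.
As usual, two such measures are identified when they generate the same array in
law.

\begin{corollary}[The limit is a cascade]\label{cor:RPC}
For every $\beta>0$, the array $(q_{l,l'})_{l\neq l'}$ converges in law, along
the full sequence, to the array of scalar products of the RPC with parameters
$(\zeta_j)$ and $(x^j)$. This RPC is therefore the limiting Gibbs measure.
\end{corollary}

\begin{proof}
It suffices to show that the marginal $\mu$, ultrametricity and
\eqref{eq:GG.limit} determine the law of $R$. The argument is standard, see
\cite{BR00} or Theorem 2.13 in \cite{P13}, and we include it. For $k\leq n$ and
$1\leq j\leq r$, let $F_{k,j}\circeq\{R_{k,n+1}\geq x^j\}$. By
\eqref{eq:GG.limit},
\[
  P(F_{k,j}\,|\,R^n)=\frac{\#\{l\leq n:R_{k,l}\geq x^j\}-\zeta_{j-1}}{n}.
\]
If $j\leq j'$, ultrametricity shows that $F_{k,j}\cap F_{k',j'}$ equals
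$F_{k',j'}$ when $R_{k,k'}\geq x^j$, and is empty otherwise. So we know the
conditional probability of every intersection of these events. This determines
the law of $(R_{k,n+1})_{k\leq n}$ given $R^n$, and we conclude by induction on
$n$.
\end{proof}

\begin{remark}
Corollaries \ref{cor:exact} and \ref{cor:RPC} contain Theorem 6.5 and
Corollaries 7.1 and 7.2 in \cite{O17}. The definition of the RPC displayed there
normalizes the Poisson weights separately at each vertex, which gives a
different measure when $r\geq2$. We use the standard normalization, which is the
one in the results that the proof in \cite{O17} invokes.
\end{remark}

\section{Proofs of the main results}\label{sec:proofs}

Fix $\beta>0$ and define the step functions
\[
  \zeta\circeq1\wedge\frac{2}{\beta\bar\sigma},\qquad g\circeq\beta\sigma\zeta .
\]
We will often use the following consequence of \eqref{eq:cov}. For each step
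function $u$,
\begin{equation}\label{eq:mgf}
  \E\,e^{X_v(u)}\leq C\exp\Big(\frac T2\int u^2\Big),\qquad v\in V_N .
\end{equation}

\subsection{The main inequality}

\begin{lemma}\label{lem:max}
For $t\in(0,1]$,
\[
  \E\max_{v\in V_N}X_v(g\one_{(0,t]})
  \leq T\int_0^t\Big(2+\frac{g^2}{2}\Big)+C\sqrt T .
\]
\end{lemma}

\begin{proof}
Write $X_v\circeq X_v(g\one_{(0,t]})$. The grid
$S\circeq V_N\cap\lceil N^{1-t}\rceil\Z^2$ has at most $4N^{2t}$ points, so
Jensen's inequality and \eqref{eq:mgf} give
\[
  \E\max_{w\in S}X_w\leq\log\sum_{w\in S}\E\,e^{X_w}
  \leq T\int_0^t\Big(2+\frac{g^2}{2}\Big)+C .
\]
For each $v\in V_N$, pick $v'\in S$ with $b(v,v')\geq t$. By \eqref{eq:cov},
both $\E X_v^2$ and $\E X_{v'}^2$ equal $\E[X_vX_{v'}]+O(1)$. Hence
$X_v-X_{v'}$ has bounded variance, and $\E\max_v(X_v-X_{v'})\leq C\sqrt T$.
\end{proof}

\begin{proposition}[Upper bound with an observable]\label{prop:key}
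For any integrable random variables $(Y_v)_{v\in V_N}$, which may depend on the
field,
\begin{equation}\label{eq:key}
  \E\log Z_N+\E\langle Y_v\rangle
  \leq2f^\psi(\beta)\,T+C\sqrt T+\log\Gamma(Y),
\end{equation}
where $C$ does not depend on $Y$, and
\[
  \Gamma(Y)\circeq\frac1{|V_N|}\sum_{v\in V_N}
  \E\exp\Big(Y_v+X_v(g)-\frac T2\int g^2\Big).
\]
\end{proposition}

\begin{proof}
The function $1/\zeta$ is non-increasing, is at least $1$, and jumps only at the
scales $\lambda^j$. Therefore
\[
  \frac1\zeta=1+\sum_{j=1}^mc_j\one_{(0,\lambda^j]}\qquad\text{with all }c_j\geq0 .
\]
Since $\beta\sigma=g/\zeta$, we get for every $v$ the pointwise bound
\[
  \beta\psi_v=X_v(g)+\sum_jc_jX_v(g\one_{(0,\lambda^j]})\leq X_v(g)+\mathcal{M},
\]
where $\mathcal{M}\circeq\sum_jc_j\max_wX_w(g\one_{(0,\lambda^j]})$. By Jensen's
inequality for $\langle\cdot\rangle$,
\[
  \log Z_N+\langle Y_v\rangle\leq\log\sum_ve^{\beta\psi_v+Y_v}
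  \leq\mathcal{M}+\log\sum_ve^{X_v(g)+Y_v}.
\]
Take expectations, and apply Jensen's inequality to the last term and Lemma
\ref{lem:max} to $\mathcal{M}$. As $\log|V_N|=2T+O(1)$, we obtain
\eqref{eq:key} with $2f^\psi(\beta)$ replaced by
\begin{equation}\label{eq:functional}
  \int\Big(2+\frac{g^2}2\Big)\Big(1+\sum_jc_j\one_{(0,\lambda^j]}\Big)
  =\int\Big(\frac2\zeta+\frac{\beta^2\sigma^2\zeta}{2}\Big).
\end{equation}
Since $\zeta$ is constant on each $(\lambda^{j-1},\lambda^j]$, \eqref{eq:hull}
allows us to replace $\sigma$ by $\bar\sigma$ on the right-hand side. The
integrand then equals $\Phi(\beta\bar\sigma)$, so \eqref{eq:functional} equals
$2f^\psi(\beta)$.
\end{proof}

\subsection{Computation of the limiting free energy}

For the lower bound, we keep only a Cantor-like set of points, and compare
$\psi$ on this set with a field whose partition function factorizes.

\begin{proposition}[Lower bound]\label{prop:lower}
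For $A_N$ as in Theorem \ref{thm:free},
\[
  \liminf_{N\to\infty}\frac1T\,\E\log\sum_{v\in A_N}e^{\beta\psi_v}
  \geq2f^\psi(\beta).
\]
\end{proposition}

\begin{proof}
Fix an integer $K\geq2$. Let $D\circeq\lfloor N^{1/K}/4\rfloor$ and
$I\circeq\{0,\dots,D-1\}^2$. To $\bb{i}=(i_1,\dots,i_{K-1})\in I^{K-1}$
associate the point
\[
  v(\bb{i})\circeq(\lceil N/4\rceil,\lceil N/4\rceil)
  +\sum_{k=1}^{K-1}(2D)^{K-k}\,i_k .
\]
We have $(D-1)\sum_{0\leq j<k}(2D)^j\leq(2D)^k/2$ for every $k$. For $N$ large,
this has two consequences :
\begin{itemize}
\item All the points $v(\bb{i})$ lie in $[N/4,3N/4]^2$. Hence they belong to
  $A_N$, and $\delta(v(\bb{i}))=O(1/T)$.
\item If $\bb{i}$ and $\bb{i}'$ first differ at position $k$, then
  $|v(\bb{i})-v(\bb{i}')|\geq(2D)^{K-k}/2$. Hence the two points are distinct,
  and $b(v(\bb{i}),v(\bb{i}'))\leq k/K+O(1/T)$.
\end{itemize}
For such a pair, \eqref{eq:cov} and \eqref{eq:hull} give
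\[
  \E\big(\beta\psi_{v(\bb{i})}-\beta\psi_{v(\bb{i}')}\big)^2
  \geq2T\int_{k/K}^1\beta^2\sigma^2-C
  \geq2T\int_{k/K}^1\beta^2\bar\sigma^2-C .
\]
Now take independent standard Gaussian variables $\xi_{k,i}$, and set
\[
  y_k\circeq\beta\bar\sigma\Big(\frac{k+1}K\Big),\qquad
  U_{\bb{i}}\circeq\sqrt{T/K}\,\sum_{k=1}^{K-1}y_k\,\xi_{k,i_k}.
\]
Since $\bar\sigma$ is non-increasing, the same pair satisfies
\[
  \E(U_{\bb{i}}-U_{\bb{i}'})^2\leq\frac{2T}K\sum_{j=k}^{K-1}y_j^2
  \leq2T\int_{k/K}^1\beta^2\bar\sigma^2 .
\]
By Gaussian comparison (Lemma \ref{lem:comparison}),
\[
  \E\log\sum_{v\in A_N}e^{\beta\psi_v}+C
  \geq\E\log\sum_{\bb{i}}e^{U_{\bb{i}}}
  =\sum_{k=1}^{K-1}\E\log\sum_{i\in I}e^{y_k\sqrt{T/K}\,\xi_{k,i}} .
\]
Each summand is a REM with $|I|=e^{2T/K+O(1)}$ states. By Lemma \ref{lem:REM},
the lower limit in the statement is at least $K^{-1}\sum_{k<K}\Phi(y_k)$. This
Riemann sum tends to $\int\Phi(\beta\bar\sigma)$ as $K\to\infty$.
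\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:free}]
By \eqref{eq:mgf}, $\Gamma(0)\leq C$. So Proposition \ref{prop:key} with $Y=0$
and Proposition \ref{prop:lower} give convergence of the expectations. By
\eqref{eq:conc}, the logarithm of the partition function is within $O(\sqrt T)$
of its mean in every $L^p$. The second expression for the limit is Lemma
\ref{lem:legendre}.
\end{proof}

\subsection{A typical sample from the Gibbs measure}

We now know that $\E\log Z_N=2f^\psi(\beta)T+o(T)$. Thus \eqref{eq:key} becomes
\begin{equation}\label{eq:transfer}
  \E\langle Y_v\rangle\leq\log\Gamma(Y)+o(T).
\end{equation}

\begin{proposition}[Concentration]\label{prop:typical}
For every step function $u$, as $N\to\infty$,
\[
  \E\langle\delta(v)\rangle\longrightarrow0\qquad\text{and}\qquad
  \E\Big\langle\Big|\frac{X_v(u)}T-\int gu\Big|\Big\rangle\longrightarrow0 .
\]
\end{proposition}

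\begin{proof}
First take $Y_v=T\delta(v)/2$, so that $e^{Y_v}=(N/d(v))^{1/2}$. At most
$4(N+1)$ points have a given value of $d$. By \eqref{eq:mgf},
$\Gamma(Y)\leq CN^{-1}\sum_{d=1}^N(N/d)^{1/2}\leq C$, and \eqref{eq:transfer}
gives the first limit.

Next fix $\varepsilon>0$ and take $Y_v=\varepsilon\,|X_v(u)-T\int gu|$. Use
$e^{|y|}\leq e^y+e^{-y}$, and apply \eqref{eq:mgf} to $g\pm\varepsilon u$ :
\[
  \Gamma(Y)\leq C\sum_{\pm}\exp\Big(\frac T2\int
  \big[(g\pm\varepsilon u)^2\mp2\varepsilon gu-g^2\big]\Big)
  =2C\exp\Big(\frac{\varepsilon^2T}2\int u^2\Big).
\]
By \eqref{eq:transfer}, the upper limit of the second quantity in the statement
is at most $\frac\varepsilon2\int u^2$. Let $\varepsilon\to0$.
\end{proof}

\subsection{The two-overlap distribution and the Ghirlanda-Guerra identities}
\label{sec:proof.GG}

By \eqref{eq:cov}, $q^N(v,w)=\bar\J(b(v,w))+O(\delta(v)+1/T)$. So the first
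limit in Proposition \ref{prop:typical} proves \eqref{eq:q.b}, and we can work
with $b_{l,l'}\circeq b(v^l,v^{l'})$.

\begin{proof}[Proof of Theorems \ref{thm:overlap} and \ref{thm:GG}]
Fix $t\in(0,1]$ and let $u\circeq\one_{(0,t]}/(\beta\sigma)$. Then
$\int gu=\int_0^t\zeta$ and, by \eqref{eq:cov},
\[
  T^{-1}\,\E[X_v(u)\,\beta\psi_w]=t\wedge b(v,w)+O(\delta(v)+1/T).
\]
Apply \eqref{eq:ibp} to $\E\langle h\,X_{v^k}(u)\rangle/T$, and use both limits
in Proposition \ref{prop:typical}. Uniformly over $|h|\leq1$, we get
\[
  \E\langle h\rangle\int_0^t\zeta
  =\E\Big\langle h\Big(\sum_{l=1}^nt\wedge b_{k,l}-n\,(t\wedge b_{k,n+1})\Big)
  \Big\rangle+o(1).
\]
The summand $l=k$ equals $t$. Let $\nu$ give mass $\zeta_j-\zeta_{j-1}$ to
$\lambda^j$, for $0\leq j\leq r$. Then $\nu((s,1])=1-\zeta(s)$ for almost every
$s$, so $t-\int_0^t\zeta=\int_{[0,1]}(t\wedge s)\,\nu(ds)$. We have shown that
\begin{equation}\label{eq:GG.b}
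  n\,\E\langle h\,\chi(b_{k,n+1})\rangle
  =\E\langle h\rangle\int_{[0,1]}\chi\,d\nu
  +\sum_{l\leq n,\ l\neq k}\E\langle h\,\chi(b_{k,l})\rangle+o(1)
\end{equation}
for $\chi(s)=t\wedge s$. The same relation is trivial for constant $\chi$. By
linearity, it holds for continuous piecewise linear $\chi$. By uniform
approximation, it holds for every continuous $\chi$ on $[0,1]$, still uniformly
in $h$.

Take $\chi=\kappa\circ\bar\J$, so that $\int\chi\,d\nu=\int\kappa\,d\mu$. By
\eqref{eq:q.b} and the uniform continuity of $\kappa$, we may replace each
$\chi(b_{k,l})$ in \eqref{eq:GG.b} by $\kappa(q_{k,l})$. The case $n=1$,
$h\equiv1$ then reads $\E\langle\kappa(q_{1,2})\rangle\to\int\kappa\,d\mu$,
which is Theorem \ref{thm:overlap}. Inserting this limit in the general case
gives Theorem \ref{thm:GG}.
\end{proof}

\appendix

\section{Covariance estimates}\label{app:cov}

The constants in the first lemma are absolute. Since the lemma holds up to the
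boundary, there is no need to restrict the field to the bulk.

\begin{lemma}\label{lem:green}
Let $B$ be a finite box, $v\in B$ and $y\in\Z^2$. Let $d$ be the distance from
$v$ to $\Z^2\backslash B$, and let $\ell\circeq|v-y|\vee1$. Then
\[
  G_B(v,y)=\big(\log(d/\ell)\big)^++O(1).
\]
\end{lemma}

\begin{proof}
If $y\notin B$, then $G_B(v,y)=0$ and $\ell\geq d$. So assume $y\in B$; then
$G_B(v,y)=G_B(y,v)$. Every $z\in\partial B$ satisfies $|z-v|\vee1\geq d/2$, so
\eqref{eq:potential} gives $G_B(y,v)\geq\log(d/\ell)-C$. Together with
$G_B\geq0$, this is the lower bound.

Let $\bar v$ be the mirror image of $v$ in the line containing a side of $B$
nearest to $v$. Then $\bar v\notin B^o$, $|v-\bar v|\leq2d$, and
$|z-v|\leq|z-\bar v|$ for all $z\in B$. Using \eqref{eq:potential} for $v$, and
then for $\bar v$ where $G_B(y,\bar v)=0$, we find
\begin{align*}
  G_B(y,v)&\leq\mathscr{E}_y\big[a(W_{\tau_B}-\bar v)\big]-a(y-v)+C\\
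  &=a(y-\bar v)-a(y-v)+C\ \leq\ \log(1+2d/\ell)+C'.\qedhere
\end{align*}
\end{proof}

\begin{lemma}\label{lem:cov}
Uniformly in $v,w\in V_N$ and $s,t\in(0,1]$,
\begin{equation}\label{eq:cov.phi}
  \E[\phi_v(s)\phi_w(t)]
  =T\big(s\wedge t\wedge b(v,w)-\delta(v)\big)^++O(1).
\end{equation}
Consequently, \eqref{eq:cov} holds for all step functions $u,u'$.
\end{lemma}

\begin{proof}
By \eqref{eq:markov} and the strong Markov property of the walk, for $y\in V_N$,
\[
  \E[\phi_v(s)\phi_y]=G_{V_N}(v,y)-G_{[v]_s}(v,y).
\]
The distance from $v$ to $\Z^2\backslash[v]_s$ is
$d(v)\wedge(\lfloor N^{1-s}/2\rfloor+1)$, which is within a factor $2$ of
$N^{1-(\delta(v)\vee s)}$. So Lemma \ref{lem:green} gives
\begin{align*}
  \E[\phi_v(s)\phi_y]
  &=T\big(b(v,y)-\delta(v)\big)^+-T\big(b(v,y)-(\delta(v)\vee s)\big)^++O(1)\\
  &=T\big(s\wedge b(v,y)-\delta(v)\big)^++O(1).
\end{align*}
Suppose that $s\leq t$. By \eqref{eq:markov}, $\phi_w(t)$ is a convex
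combination of variables $\phi_y$ with $|y-w|\leq N^{1-s}$. For these $y$, the
numbers $|v-y|\vee N^{1-s}$ and $|v-w|\vee N^{1-s}$ are within a factor $2$ of
each other. In other words, $s\wedge b(v,y)=s\wedge b(v,w)+O(1/T)$, and
\eqref{eq:cov.phi} follows.

If $s>t$, exchanging the roles of the two points gives \eqref{eq:cov.phi} with
$\delta(w)$ in place of $\delta(v)$. Write $b=b(v,w)$. The right-hand side of
\eqref{eq:cov.phi} does not change if $\delta$ is replaced by $\delta\wedge b$.
Moreover $|d(v)-d(w)|\leq|v-w|$, so $d(v)\vee|v-w|$ and $d(w)\vee|v-w|$ are
within a factor $2$ of each other. Hence
$\delta(v)\wedge b=\delta(w)\wedge b+O(1/T)$, and \eqref{eq:cov.phi} holds in
this case too.

Finally, \eqref{eq:cov.phi} is \eqref{eq:cov} for $u=\one_{(0,s]}$ and
$u'=\one_{(0,t]}$. The general case follows by bilinearity.
\end{proof}

\section{Technical lemmas}\label{app:tech}

The first lemma is the form of the Sudakov-Fernique inequality found in the
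proof of \cite{C05}. The second is the lower bound for the REM of \cite{D81}.
Both are classical, and we prove them for completeness.

\begin{lemma}\label{lem:comparison}
Let $(X_i)$ and $(U_i)$ be finite centered Gaussian families such that
$\Delta(i,j)\circeq\E(X_i-X_j)^2-\E(U_i-U_j)^2\geq-\eta$ for all $i,j$. Then
\[
  \E\log\sum_ie^{X_i}\geq\E\log\sum_ie^{U_i}-\eta/4 .
\]
\end{lemma}

\begin{proof}
Take the two families independent, and let
$\varphi(t)\circeq\E\log\sum_i\exp(\sqrt t\,X_i+\sqrt{1-t}\,U_i)$, with
associated Gibbs average $\langle\cdot\rangle_t$. By \eqref{eq:ibp} and the
symmetry between $i^1$ and $i^2$, we have
$\varphi'(t)=\frac14\E\langle\Delta(i^1,i^2)\rangle_t\geq-\eta/4$ on $(0,1)$.
\end{proof}

\begin{lemma}\label{lem:REM}
Let $y>0$, and let $(\xi_i)_{i\in I}$ be independent standard Gaussian
variables, where $|I|=e^{2S+O(1)}$ and $S\to\infty$. Then
\[
  \liminf_{S\to\infty}\frac1S\,\E\log\sum_{i\in I}e^{y\sqrt S\,\xi_i}\geq\Phi(y).
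\]
\end{lemma}

\begin{proof}
Fix $\theta\in(0,2)$. The number of $i$ with $\xi_i\geq\theta\sqrt S$ is
binomial, with mean $e^{(2-\theta^2/2+o(1))S}\to\infty$. By Chebyshev's
inequality, it exceeds half its mean with probability tending to $1$. On that
event, the logarithm in the statement is at least
$(2+y\theta-\theta^2/2+o(1))S$. On the complement, it is at least
$-y\sqrt S\,|\xi_{i_0}|$ for any fixed $i_0$, and this bound has mean $o(S)$.
Now optimize over $\theta$.
\end{proof}

\begin{lemma}\label{lem:legendre}
For $\beta>0$, we have
$\max_{\gamma\in[0,\gamma^\star]}(\beta\gamma+\mathcal{E}(\gamma))=f^\psi(\beta)$.
\end{lemma}

\begin{proof}
For $t\geq0$, put $\theta_t\circeq(t\bar\sigma)\wedge1$ and
$\gamma(t)\circeq\int\bar\sigma\theta_t$. Set $1/\bar\sigma_0\circeq0$. As $t$
runs through $(1/\bar\sigma_{l-1},1/\bar\sigma_l]$, \eqref{eq:hull} shows that
\[
  \gamma(t)=\J_{\sigma^2/\bar\sigma}(\lambda^{l-1})
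  +t\,\J_{\sigma^2}(\lambda^{l-1},1)
\]
runs through $(\gamma^{l-1},\gamma^l]$, and that
\[
  \mathcal{E}(\gamma(t))=1-\lambda^{l-1}-t^2\J_{\sigma^2}(\lambda^{l-1},1)
  =\int(1-\theta_t^2).
\]
Also $\theta_0\equiv0$, and $\theta_t\equiv1$ for $t\geq1/\bar\sigma_m$. So the
maximum in the statement is
$\max_{t\geq0}\int(1+\beta\bar\sigma\theta_t-\theta_t^2)$. Since
$0\leq\theta_t\leq1$, the integrand is at most $\Phi(\beta\bar\sigma)/2$, and
equality holds everywhere when $t=\beta/2$.
\end{proof}

\end{document}
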